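\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\ko}{\mathcal O}
\newcommand{\ks}{\mathcal S}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\bar p}
\newcommand{\bq}{\bar q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Polarizations and projective quotients of spaces of morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Moduli spaces of morphisms of type $(2,1)$}
Let $\ke_1,\ke_2,\kf$ be simple sheaves on a complex projective variety, with $\Hom(\ke_2,\ke_1)=0$. Let $M_1,M_2,N$ be vector spaces of positive dimensions $m_1,m_2,n_1$, and put
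\[
\ke=(\ke_1\ot M_1)\oplus(\ke_2\ot M_2),\quad W=\Hom(\ke,\kf\ot N),\quad G=\Aut(\ke)\times GL(N).
\]
A \emph{polarization} of the action of $G$ on $W$ is a rational number $t\in\,]0,1[$. We associate to it the weights
\[
x=\frac{n_1(1-t)}{m_1},\qquad y=\frac{n_1t}{m_2},\qquad\text{so that}\quad m_1x+m_2y=n_1 .
\]
They are $n_1\lambda_1$ and $n_1\lambda_2$ in the notation of \cite{D1}. A direct summand $\ke'\simeq\ke_1^p\oplus\ke_2^q$ of $\ke$ has \emph{type} $(p,q)$, and we write $|\ke'|=px+qy$. A \emph{submorphism} of $\phi\in W$ is a pair $\phi'=(\ke',N')$, where $\ke'$ is a direct summand and $\phi(\ke')\subset\kf\ot N'$. Put
\[
\theta(\phi')=\theta_t(\phi')=|\ke'|-\dim N'.
\]
The morphism $\phi$ is \emph{semi-stable} if $\theta\le0$ on all its submorphisms, and \emph{stable} if $\theta<0$ on the proper nonzero ones. This is the notion of Dr\'ezet and Trautmann \cite{DT}, which extends that of King \cite{Ki}. Let $W^{ss}(t)$ be the set of semi-stable morphisms.

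We say that $t$ \emph{has a projective quotient} if $W^{ss}(t)$ is open and admits a good quotient by $G$, in the usual sense, which is projective (possibly empty). Two polarizations are \emph{equivalent} if they define the same set $W^{ss}$. We call $t$ a \emph{wall} if $px+qy=\nu$ for some integers $0\le p\le m_1$, $0\le q\le m_2$ and $\nu$, with $(p,q,\nu)$ not proportional to $(m_1,m_2,n_1)$. Polarizations between two consecutive walls are equivalent.

Our main subject is the space of morphisms
\begin{equation}\label{mor}
(\ko(-2)\ot M_1)\oplus(\ko(-1)\ot M_2)\longrightarrow\ko\ot N\qquad\text{on }\P_n,\ n\ge2 .
\end{equation}
For these we use throughout the notation
\[
a=n+1,\quad h=\tbinom{n+2}2,\quad k=\min(m_1,a),\quad l=\min(m_2,a),\quad \delta=n_1-\tbinom{m_2+1}2 .
\]

\subsection{Motivation}
Dr\'ezet and Trautmann construct quotients by embedding the action of $G$ in that of a reductive group. They note that quotients need not exist, and they ask for which polarizations they do \cite[\S1.7]{DT}. By means of mutations, Dr\'ezet obtains a second range of polarizations \cite[Theorems 5.9 and 6.4]{D1}; see also \cite{D2}. For the morphisms \eqref{mor}, the two ranges of \cite[Theorem 6.4]{D1} read
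\begin{gather}
y>ax,\qquad y>a\tbinom l2/(al-1);\label{old1}\\
y<a,\qquad ay>x+\tbinom a2,\qquad x<\tbinom a2/(ak-1).\label{old2}
\end{gather}
Maican \cite{Ma} constructs further quasi-projective quotients. In type $(2,1)$ he keeps the hypothesis $y>x\dim\Hom(\ke_1,\ke_2)$. The theory of graded unipotent groups \cite{BDHK,HHJ} is concerned with linearizations adapted to a grading, which here lie near an end of the interval of polarizations.

Both \eqref{old1} and \eqref{old2} become very restrictive when $n$ grows with $m_1,m_2,n_1$ fixed: they end up containing only polarizations above the last wall. We look instead for the true bound for each given triple $(m_1,m_2,n_1)$.

\subsection{The range of polarizations}
Consider the following increasing affine functions of $t$:
\[
D_1=y-kx,\qquad D_2=ly-x-\tbinom l2,\qquad D_3=y-(m_1+1)x+\max(\delta,0).
\]
The function $D_3$ is taken into account only if $m_1\le n$ and $m_2\le n$. Let $t_0$ be the largest of their zeros, so that $t>t_0$ if and only if all the $D_i$ are positive.

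\begin{theo}\label{A}
For the morphisms \eqref{mor}, every polarization $t>t_0$ has a projective quotient.
\end{theo}

This range contains \eqref{old1} and \eqref{old2} (see \S\ref{comp}). It does not depend on $n$ once $n\ge\max(m_1,m_2)$. If moreover $n_1$ is large, it is simply $t>m_2/(m_2+1)$.

For the converse, note that $W^{ss}(t)$ is empty unless $y\le a$ and $x\le h$. We call $t$ \emph{regular} if $(x,y)$ avoids a neighbourhood of the boundary of this rectangle, namely if
\[
1<y<n,\qquad \frac1n\le x<h-\frac ay .
\]

\begin{theo}\label{B}
Let $n\ge 2$ and $m_1,m_2,n_1$ be arbitrary. A regular polarization has a projective quotient if and only if it is equivalent to a polarization $s>t_0$.
\end{theo}

When $n$ is large no polarization has to be excluded, and the answer is purely numerical.

\begin{theo}\label{C}
Fix $m_1,m_2$ and $n_1\ge2$. For all sufficiently large $n$, a polarization $t$ has a projective quotient if and only if $t_0<1$ and there is no wall $t'$ with $t\le t'\le t_0$.
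\end{theo}

Theorem \ref{A} is deduced from an existence criterion for arbitrary morphisms of type $(2,1)$ (Theorem \ref{crit}), which does not require $y>x\dim\Hom(\ke_1,\ke_2)$. On $\P_n$ it amounts to restricting morphisms to general linear subspaces of dimensions $m_1-1$ and $m_1$.

Some hypothesis is needed in Theorem \ref{B} (see \S\ref{comp}). For small $n$ we do not classify the non-regular polarizations $t\le t_0$. We do not study non-projective quotients either.

\subsection{Plan of the following chapters}
Chapter 2 shows on an example that $W^{ss}$ need not be open. Chapter 3 contains the general criterion, and Chapter 4 the proof of Theorem \ref{A}. In Chapter 5 we realize $D_1,D_2,D_3$ as degrees on three families of morphisms parametrized by $\P_1$, and prove Theorems \ref{B} and \ref{C}. Chapter 6 returns to the two examples of \cite{D1}.

\section{A simple example}

Let $z_1,\dots,z_a$ be a basis of $V=H^0(\ko_{\P_n}(1))$. Consider the morphisms
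\[
\phi_\eps=\begin{pmatrix}z_1z_2&\eps z_2\\ z_3^2&z_1\end{pmatrix}:\ko(-2)\oplus\ko(-1)\longrightarrow\ko^2,
\]
and take $t<1/2$, so that $y<1<x$. In no nonzero combination of the rows of $\phi_0$ is the first entry a multiple of the second. It follows that $\phi_0$ is stable. For $\eps\ne0$, a column operation kills the upper left entry of $\phi_\eps$. This gives a submorphism with $\theta=x-1>0$. Thus a stable morphism is a limit of unstable ones. Here $t_0=1/2$.

\section{Construction of quotients}

\subsection{Notation}
Put $A=\Hom(\ke_1,\ke_2)$, $H_i=\Hom(\ke_i,\kf)$, and $a=\dim A\ge1$. Everything in this chapter depends only on the composition $H_2\ot A\to H_1$, which may be any linear map.

Let $P=\Hom(\ke_1,\ke)=M_1\oplus(A\ot M_2)$. A morphism $\phi$ induces linear maps
\[
\phi_2:M_2\to H_2\ot N,\qquad \phi_P:P\to H_1\ot N .
\]
Direct summands of $\ke$ correspond to pairs $P'\subset P$, $M_2'\subset M_2$ with $P'\cap(A\ot M_2)=A\ot M_2'$. Equivalently, they are given by subspaces $M_i'\subset M_i$ and a linear map
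\begin{equation}\label{lift}
M_1'\longrightarrow A\ot(M_2/M_2').
\end{equation}
We call $\phi$ \emph{reduced} if it vanishes on no nonzero summand. Then $\phi_2$ is injective and $\ker\phi_P\subset A\ot M_2$. For $N'\subset N$ we write $\phi/N'$ for the induced morphism $\ke\to\kf\ot(N/N')$.

A \emph{semi-invariant of weight $t$ and level $d>0$} is a polynomial $f$ on $W$ with
\[
f(g\phi)=\det(g_N)^d\det(g_1)^{-dx}\det(g_2)^{-dy}f(\phi),
\]
where $g_1,g_2,g_N$ are the components of $g$ in $GL(M_1),GL(M_2),GL(N)$. We allow $t=0,1$ here.

Let $\phi'$ be a submorphism of $\phi$, and let $g(\eps)\in G$ act by $\eps$ on $\ke',N'$ and by $1$ on complements. Then $g(\eps)$ multiplies $f$ by $\eps^{-d\theta(\phi')}$, and $g(\eps)\phi$ tends to $\phi'\oplus\phi/\phi'$ as $\eps\to 0$. So $f(\phi)\ne0$ implies $\theta(\phi')\le0$, and
\begin{equation}\label{gr}
\theta(\phi')=0\quad\Longrightarrow\quad f(\phi'\oplus\phi/\phi')=f(\phi).
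\end{equation}

\subsection{General result}
For a subspace $B\subset A$, the map $\phi_P$ induces
\[
\phi_B:P/(B\ot M_2)\longrightarrow(H_1/H_2B)\ot N .
\]
Let $\sigma_e(\phi)$ be the dimension of $\ker\phi_B$ for $B$ general of codimension $e$. Choose rational numbers $\xi_1,\dots,\xi_a\ge0$ such that
\begin{equation}\label{xi}
\xi_a>0,\qquad\sum\xi_e=x,\qquad \zeta:=y-\sum e\,\xi_e>0,
\end{equation}
and put
\[
w(\phi)=\sum\xi_e\sigma_e(\phi)+\zeta\dim\ker\phi_2 .
\]
We define $\theta$ and $w$ for morphisms of other sizes by the same formulas, with the same $x,y,\xi_e$.

\begin{theo}\label{crit}
Assume that every reduced morphism $\psi:\ke_1^p\oplus\ke_2^q\to\kf^\nu$ with $p\le m_1$, $q\le m_2$ and $w(\psi)>0$ has a submorphism $\psi'$ with $\theta(\psi')>w(\psi')$. Then $t$ has a projective quotient. Moreover:

\smallskip
\noindent{\rm(F)} every $\phi\in W^{ss}$ has a filtration by submorphisms with $\theta=0$ such that the orbit of $\gr\phi$ is closed in $W^{ss}$.
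\end{theo}

The choice $\xi_a=x$ gives the weights of \cite{DT}. The covariants used below for $e<a$ are analogous to Gieseker's construction for sheaves \cite{Gi}.

\begin{lemm}\label{ineq}
Under the hypothesis of the theorem, let $\phi\in W^{ss}$ and $N'\subset N$. Then $w(\phi/N')\le\dim N'$. If equality holds, the spaces $\phi_P^{-1}(H_1\ot N')$ and $\phi_2^{-1}(H_2\ot N')$ define a summand $\ke'$ with $\theta(\ke',N')=0$.
\end{lemm}

\begin{proof}
Kernels are left exact, so $w(\psi)\le w(\psi')+w(\psi/\psi')$ for a submorphism $\psi'$ of $\psi$. A morphism with target $0$ satisfies $w=\theta$.

We claim that every $\psi$ with $p\le m_1$, $q\le m_2$ has a submorphism $\psi'$ with $\theta(\psi')\ge w(\psi)$, the inequality being strict unless $\psi'$ has target $0$. If $w(\psi)=0$, take $\psi'=0$. Otherwise there is a nonzero submorphism $\psi^1$ which has target $0$ or satisfies $\theta(\psi^1)>w(\psi^1)$. Apply the claim inductively to $\psi/\psi^1$ and take the inverse image.

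Now let $\psi=\phi/N'$. Its submorphisms have $\theta\le\dim N'$, because $\phi$ is semi-stable. This gives the inequality. In case of equality, $\psi$ vanishes on a summand of type $(p,q)$ with $px+qy=w(\psi)$. We have $\sigma_e(\psi)\ge p+eq$ and $\dim\ker\psi_2\ge q$. Since $\xi_a,\zeta>0$, this summand is given by $\ker\psi_P$ and $\ker\psi_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
We may assume $W^{ss}\neq\emptyset$.

\smallskip\noindent\textbf{Step 1.} \emph{An embedding.}
The morphisms with $\phi_P$ injective form a principal $\Aut(\ke)$-bundle over the variety $Z$ of pairs $(\phi_2(M_2),\phi_P(P))$. This variety is a Grassmann bundle over an open subset of $\mathrm{Gr}(m_2,H_2\ot N)$.

For each $e$ with $\xi_e>0$, consider the open set of subspaces $B$ of codimension $e$ on which $\dim H_2B$ is maximal. On it, $B\mapsto\bigwedge^{m_1+em_2}\phi_B$ is a section of a vector bundle. This section is polynomial in $\phi$, so it lies in a fixed finite-dimensional $GL(N)$-module $\Gamma_e$. The group $\Aut(\ke)$ multiplies it by $\det(g_1)^{-1}\det(g_2)^{-e}$. On the open subset of $Z$ where these sections are nonzero we obtain a map $\iota$ to
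\[
Y=\mathrm{Gr}(m_2,H_2\ot N)\times\prod_{\xi_e>0}\P(\Gamma_e).
\]
It is an immersion, because the factor $e=a$ is the Pl\"ucker point of $\phi_P(P)$. We linearize the action of $SL(N)$ on $Y$ with the weights $\zeta$ and $\xi_e$.

\smallskip\noindent\textbf{Step 2.} \emph{Comparison of semi-stabilities.}
Let $\phi\in W^{ss}$. By Lemma \ref{ineq} we have $w(\phi)=0$, so $\iota(\phi)$ is defined. Let $\lambda$ be a one-parameter subgroup of $SL(N)$, and $N^c$ the sum of its weight spaces of weight $\ge c$. The lowest weight in the Pl\"ucker vector of a subspace $T\subset H\ot N$ is $\sum c\dim(T^c/T^{c+1})$, where $T^c=T\cap(H\ot N^c)$. The lowest weight of a section is that of its value at a general $B$. Hence the lowest weight of $\iota(\phi)$ is
\begin{equation}\label{HM}
\sum_c c\,\bigl(w(\phi/N^c)-w(\phi/N^{c+1})\bigr)=\sum_c\bigl(w(\phi/N^c)-\dim N^c\bigr)\le0 .
\end{equation}
By the Hilbert--Mumford criterion \cite{MFK}, $\iota(\phi)$ is semi-stable. Invariant sections on $Y$ pull back to semi-invariants of weight $t$. So $W^{ss}$ is the union of the sets $\{f\ne0\}$ for such semi-invariants, and it is open.

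Let $Z'$ be its image in $Y$, let $\bar Z$ be the closure of $Z'$, and let $Q=\bar Z^{ss}/\!/SL(N)$. Then $Z'$ is open in $\bar Z^{ss}$.

\smallskip\noindent\textbf{Step 3.} \emph{The map $W^{ss}\to Q$ is onto.}
We use Langton's elementary modifications \cite{La}. A given point of $Q$ is the limit of the image of some $\phi\in W^{ss}(\C(\!(\eps)\!))$. Choose a semi-invariant $f$ of weight $t$ with $f(\phi)\ne0$. Among the $G(\C(\!(\eps)\!))$-translates of $\phi$ with coefficients in $\C[[\eps]]$, take one for which the valuation of $f$ is minimal.

Suppose that its value at $\eps=0$ has a submorphism $(\ke',N')$ with $\theta>0$. The block $\ke'\to\kf\ot(N/N')$ is divisible by $\eps$. So the element $g(\eps)$ of \S3.1 keeps the coefficients in $\C[[\eps]]$ and lowers the valuation of $f$, a contradiction. The value at $\eps=0$ is therefore semi-stable, and it maps to the given point.

\smallskip\noindent\textbf{Step 4.} \emph{Closed orbits.}
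Let $\phi\in W^{ss}$. For a reductive group acting on an affine variety, the closed orbit in an orbit closure is reached along a one-parameter subgroup \cite[Theorem 1.4]{Ke}. Applying this to the cone over $\bar Z$, we find $\lambda$ with equality in \eqref{HM} such that $\lim\lambda(\eps)\iota(\phi)$ has closed orbit in $\bar Z^{ss}$. By Lemma \ref{ineq}, the $N^c$ are the targets of nested submorphisms with $\theta=0$. By \eqref{gr}, $\gr\phi$ is semi-stable, and the limit is $\iota(\gr\phi)$.

Together with Step 3, this shows that $Z'$ contains every closed orbit of $\bar Z^{ss}$. Hence $Z'=\bar Z^{ss}$. The map $W^{ss}\to Q$ is thus a principal $\Aut(\ke)$-bundle followed by a good quotient, so it is a good quotient by $G$. We have also proved (F).
\end{proof}

\section{The case of projective space}

We now consider the morphisms \eqref{mor}. Here $A=H_2=V$ and $H_1=S^2V$. Let $S$ be the symmetric algebra of $V$. A morphism is a matrix with $m_1$ columns $c_i$ of quadrics and $m_2$ columns $b_i$ of linear forms. Its rows lie in $\HH=\Hom(\ke,\ko)$.

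By concavity in $j$, the inequalities $D_1,D_2>0$ imply
\begin{equation}\label{conc}
jy>x+\tbinom j2\qquad(1\le j\le l),
\end{equation}
and likewise for weak inequalities. We also have the identity
\begin{equation}\label{id}
y-(m_1+1)x+\delta=(m_2+1)y-x-\tbinom{m_2+1}2 .
\end{equation}

\subsection{Linear syzygies}
The \emph{support} of a tensor $v\in L\ot M$ is the smallest subspace $J\subset M$ with $v\in L\ot J$. Its \emph{length} is $\dim J$.

Let $\gamma\in V\ot\C^j$ have length $j$. The rows of linear forms killing $\gamma$ are the $\Omega\gamma$ with $\Omega$ a skew-symmetric matrix. We call them the \emph{Koszul rows} of $\gamma$. They form a space of dimension $\binom j2$. The quadrics in the ideal generated by the entries of $\gamma$ form a space of dimension $h_j=aj-\binom j2$.

\begin{lemm}\label{two}
If $\gamma'\in V\ot\C^j$ is not a multiple of $\gamma$, the Koszul rows of $\gamma$ killing $\gamma'$ form a space of dimension at most $\binom{j-1}2$.
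\end{lemm}

\begin{proof}
In a suitable basis of $\C^j$ we have $\gamma_1'\notin\C\gamma_1$. The $j-1$ minors $\gamma_1\gamma_i'-\gamma_i\gamma_1'$ are then independent, because a relation would force $\gamma_1$ to divide $\gamma_1'$.
\end{proof}

The next bound is of the kind found by Atkinson for spaces of matrices of bounded rank \cite{At}.

\begin{lemm}\label{syz}
Let $L$ be the fraction field of $S$ (resp.\ of $S/(f)$, with $f$ irreducible), and let $v\in L\ot\C^j$ have length $j$. The rows of linear forms killing $v$ form a space of dimension at most $\min(\binom j2,aj-a)$ (resp.\ $\min(\binom{j+1}2,aj-1)$).
\end{lemm}

\begin{proof}
The bounds $aj-a$ and $aj-1$ are clear. After renumbering, $z_1,\dots,z_b$ is a transcendence basis of $L$, with $b=a$ (resp.\ $a-1$). Give these elements rationally independent real values, forming a set $T$, and extend the resulting monomial valuation to $L$. The residue field is $\C$. So, after a change of basis, the entries $v_i$ have distinct values $\tau_i$. Two of the sets $\tau_i+T$ have at most one common element. The products $z_rv_i$ therefore take at least $bj-\binom j2$ values, and span a space of at least that dimension.
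\end{proof}

The last lemma is contained in \cite[\S6.1.3]{D1}.

\begin{lemm}\label{inj}
Let $j\ge2$, and let $K\subset V\ot\C^j$ be a subspace whose nonzero elements all have length $j$. Then $V\ot K\to S^2V\ot\C^j$ is injective.
\end{lemm}

\begin{proof}
Write a nonzero relation as $\sum v_iu_i=0$, with independent $v_i\in V$ and independent $u_i\in K$. For a linear form $\eta$ on $\C^j$ we have $(\eta(u_i))_i=\Omega_\eta v$, where $\Omega_\eta$ is skew-symmetric and linear in $\eta$. For some $\eta\ne0$ this matrix is singular. Then $\eta$ kills a nonzero element of $K$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{A} when $m_2<a$ or $y\ge a$}
If $m_1\ge a$, take $\xi_a=x$. If $m_1<a$, choose a rational number $\xi$ with
\[
0\le\xi<x,\qquad \xi>(m_1+1)x-y ,
\]
which is possible since $D_1>0$. When $m_2<a$, the inequality $D_3>0$ allows us to require that $\xi=0$ or $0<\xi<\delta$. Put $\xi_{m_1}=\xi$ and $\xi_{m_1+1}=x-\xi$. If $m_1+1<a$, move a small part of $\xi_{m_1+1}$ to $\xi_a$. Then \eqref{xi} holds.

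We check the hypothesis of Theorem \ref{crit}. Let $\psi$ be reduced, with source of type $(p,q)$ and $w(\psi)>0$. We may assume that all its proper submorphisms have $w=0$, and then that they all have $\theta\le0$. We must show that $\theta(\psi)>w(\psi)$. Note that $\psi_B$ is the map induced by $\psi(2)$ on sections over the linear subspace $\Lambda\subset\P_n$ defined by $B$.

\smallskip\noindent\emph{First case: the matrix $\psi_2$ has rank $<q$ over $S$.}
A kernel vector of length $j$ gives a submorphism with source of type $(0,j)$. By Lemma \ref{syz}, this submorphism has $\theta>x$: use \eqref{conc} if $m_2<a$, and $jy-aj+a\ge y>x$ if $y\ge a$. So it is $\psi$ itself. Thus $p=0$, $\theta(\psi)>x$, and every kernel vector has length $q$. Hence the kernel has rank one, and $\sigma_1=1$.

The kernel line is not constant, since $\psi$ is reduced. For $e\ge2$ and $B$ general, the kernel over $S/(B)$ is reflexive of rank one, hence free, and its generator is not constant. So $\sigma_e\le1$ for all $e$, and $w(\psi)\le x<\theta(\psi)$.

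\smallskip\noindent\emph{Second case: $\psi_2$ has rank $q$.}
Then $\sigma_a=0$, and $\ker\psi_B$ embeds in $\C^p$ for general $B$. We claim that
\begin{equation}\label{drop}
\sigma_{e+1}\le\max(\sigma_e-1,0)\qquad(1\le e<a).
\end{equation}
For a hyperplane $B'\subset B$ we have $\ker\psi_{B'}\subset\ker\psi_B$ in $\C^p$. By semicontinuity it suffices to show that a nonzero element of $\ker\psi_B$ does not lie in all the $\ker\psi_{B'}$.

Suppose that it does. It gives a column of quadrics $s$ in the image of $\psi_P$ which vanishes on $\Lambda$. Write $V^*=B^\perp\oplus C$. For each $b\in C$, the restriction of $s$ to $B^\perp\oplus\C b$ is $\psi_2$ times a vector of linear forms, and this vector vanishes on $B^\perp$. So there is $c(b)\in\C^q$ with
\[
s(u+\lambda b)=\lambda\,\psi_2(u+\lambda b)\,c(b)\qquad(u\in B^\perp,\ \lambda\in\C).
\]
Differentiating at $\lambda=0$ gives $ds_u(b)=\psi_2(u)c(b)$. As $\psi_2(u)$ is injective for general $u$, the map $c$ is linear. Then $s=\psi_2c$, contrary to the reducedness of $\psi$. This proves \eqref{drop}.

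Since $\sigma_1\le p\le m_1$, the inequality $w(\psi)>0$ now forces $m_1<a$, $\sigma_1=p=m_1$ and $w(\psi)=\xi>0$. Every quadratic column of $\psi$ is therefore a combination of the columns of $\psi_2$ with coefficients in the fraction field of $S$. These coefficients are not all polynomials, as $\psi$ is reduced. Clearing denominators, we find a nonzero kernel vector of $\psi_2$ modulo an irreducible polynomial. Let $j$ be its length. Lemma \ref{syz} gives a proper submorphism with source of type $(0,j)$ and target $N'$ of dimension at most $\min(\binom{j+1}2,aj-1)$.

If $y\ge a$, this submorphism has $\theta>0$, which is excluded. So $m_2<a$ and $\delta>\xi>0$. By \eqref{id} we get $y>m_2/2$, so $\theta\le0$ forces $j=q=m_2$. The quadratic columns then also take their values in $N'$, and $N'$ is the whole target by minimality. Finally
\[
\theta(\psi)\ge n_1-\tbinom{m_2+1}2=\delta>\xi=w(\psi).\qquad\qed
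\]

\subsection{Proof of Theorem \ref{A} when $m_2\ge a$ and $y<a$}
We use the mutation of \cite{D1} with $p=0$. Let $\Pi$ be a vector space of dimension $\dim\HH-n_1$. Then $W^\dagger=\Hom(\HH,\Pi)$ is a space of morphisms of type $(2,1)$, with
\[
A^\dagger=V,\quad H_1^\dagger=V^*,\quad H_2^\dagger=(S^2V)^*,\quad M_1^\dagger=M_2^*,\quad M_2^\dagger=M_1^*,
\]
and group $\Aut(\ke)\times GL(\Pi)$. Give it the weights $x^\dagger=a-y>0$ and $y^\dagger=h-x$, and take $\xi_a=x^\dagger$. Then $\zeta=y^\dagger-ax^\dagger=D_2>0$.

Let $\psi$ be a reduced morphism of this kind with $w(\psi)>0$. Choose $J$ of minimal dimension $j$ such that $K=\ker\psi_P\cap(V\ot J)$ is nonzero, and put $\kappa=\dim K$. Then $j\le k$. The rows of $\psi$ restricted to $J$ are linear forms on $S^2V\ot J$ which vanish on $VK$. So the smallest submorphism $\psi'$ with source $J$ satisfies
\begin{align*}
\theta(\psi')-w(\psi')&\ge(h-x)j-(hj-\dim VK)-(a-y)\kappa\\
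&=\kappa y-jx-(a\kappa-\dim VK).
\end{align*}
For $j=1$ this is $\kappa y-x-\binom\kappa2$, which is positive by \eqref{conc} since $\kappa\le a=l$. For $j\ge2$ it is $\kappa y-jx\ge D_1>0$, by Lemma \ref{inj}. Thus Theorem \ref{crit} applies to $W^\dagger$.

It remains to return to $W$. A semi-stable $\phi$ has independent rows, spanning some $R\in\mathrm{Gr}(n_1,\HH)$. A semi-stable $\phi^\dagger$ is surjective, with kernel some $R\in\mathrm{Gr}(n_1,\HH)$. The summands for $W^\dagger$ correspond to the subspaces $\Hom(\ke/\ke',\ko)\subset\HH$. On both sides, the smallest submorphism attached to $\ke'$ has
\[
\theta=\dim\bigl(R\cap\Hom(\ke/\ke',\ko)\bigr)-|\ke/\ke'| .
\]
So $W^{ss}$ and $W^{\dagger ss}$ are principal bundles, with the reductive groups $GL(N)$ and $GL(\Pi)$, over the same open subset of the Grassmannian. The quotient of $W^{\dagger ss}$ is therefore a good quotient of this subset by $\Aut(\ke)$, and of $W^{ss}$ by $G$. Filtrations with $\theta=0$ correspond to each other, as do their graded morphisms. \qed

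\smallskip
In particular, property (F) holds for every $t>t_0$.

\section{Optimality}

Until \S\ref{large}, the polarization $t$ is regular.

\subsection{Dimension counts}
For a summand $\ke'$ of type $(p,q)$ put $\bp=m_1-p$, $\bq=m_2-q$ and $\ke''=\ke/\ke'$. Such summands depend on $p(\bp+a\bq)+q\bq$ parameters. Regularity gives $a-y>1$, $x(h-x)>1$ and $y(h-x)>a$. Hence, for nonnegative integers $\bp,\bq$ and $u\ge\max(1,\bp x+\bq y)$,
\begin{equation}\label{basic}
\bp+a\bq<u(h-x),\qquad \bq<u(a-y).
\end{equation}

Given subspaces $\Sigma\subset R\subset\HH$, a \emph{general morphism of $(\Sigma,R)$} has as rows a basis of $\Sigma$ followed by $n_1-\dim\Sigma$ general elements of $R$. Let $\ks$ be a family of summands of the same type. Suppose that on $\ks$ the rank $\rho$ of $R\to\Hom(\ke',\ko)$ and the dimension $\sigma$ of the kernel of $\Sigma\to\Hom(\ke',\ko)$ are constant. For a fixed $\ke'\in\ks$, the restricted rows span a space of dimension $\nu$ on a locus which is empty or of codimension $u(\rho-\nu)$, where $u=n_1-\sigma-\nu$. So, for a general morphism, this happens for no $\ke'\in\ks$ as soon as
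\begin{equation}\label{count}
\dim\ks<u(\rho-\nu).
\end{equation}
The smallest submorphism with source $\ke'$ has $\theta=|\ke'|-\nu=u+\sigma-|\ke''|$. To exclude $\theta\ge0$ we may therefore assume
\[
u\ge|\ke''|-\sigma,\qquad \rho-\nu\ge\rho-px-qy .
\]
To exclude $\theta>0$ we may assume that both inequalities are strict. If $\sigma=0$ and $\rho=hp+aq$, then \eqref{basic} gives \eqref{count} for all proper nonzero submorphisms with $\theta\ge 0$.

\subsection{Cases where $W^{ss}$ is not open}
Let $I\subset S^2V$ be the degree two part of the ideal $(z_1,\dots,z_l)$. We say that a summand \emph{contains $c_1$} if $M_1'$ contains the first basis vector.

\begin{prop}\label{notopen}
If $kx\ge\lfloor y\rfloor+1$ or $y\le(l-1)/2$, then $W^{ss}(t)$ is not open.
\end{prop}

\begin{proof}
(i) Suppose that $r=\lfloor y\rfloor+1\le kx$. Take $R=\HH$. Let $\Sigma$ consist of the rows with entries $z_1\ell,\dots,z_k\ell$ in the columns $c_1,\dots,c_k$ and $0$ elsewhere, where $\ell$ runs through an $r$-dimensional subspace of $V$.

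If $\sigma\ne0$, then $\sigma=r$ and $M_1'$ lies in a fixed subspace of codimension $k$. In that case $\dim\ks\le p(\bp-k+a\bq)+q\bq$, and $\theta>0$ gives $u>(\bp-k)x+\bq y$. So \eqref{basic} applies again, and the general morphism is semi-stable.

Now put $\eps\ell$ in the column $b_1$ of these $r$ rows. For $\eps\neq0$, column operations kill their other entries. This gives a submorphism with $\theta=r-y>0$.

(ii) Suppose that $y\le(l-1)/2$. By (i) we may assume $x<n$, so that $h_l-x>a$. Take $\Sigma=0$, and let $R$ be defined by $\sum_{i\le l}z_ib_i=0$ and $c_1\in I$.

Let $j$ be the dimension of the intersection of $M_2'$ with the span of the first $l$ basis vectors. Then $M_2'$ depends on $(q-j)\bq+j(l-j)$ parameters, and it contributes $a(q-j)+\binom l2-\binom{l-j}2$ to $\rho$. We have
\[
\tbinom l2-\tbinom{l-j}2-jy\ge j(l-j)/2 ,
\]
and $u\ge2$ if $0<j<l$, because then $\bq\ge1$. Each of the $p$ quadratic columns accounts for $\bp+a\bq$ parameters and contributes $h$ to $\rho$, with one exception. If $\ke'$ contains $c_1$, that column accounts for $a\bq\le au$ parameters and contributes at least $h_l$. Adding up and using \eqref{basic}, we get $\dim\ks\le u(\rho-px-qy)$. So the general morphism is semi-stable.

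Write $c_1=\sum_{i\le l}z_i\psi_i$, where the $\psi_i$ are columns of linear forms, and replace $b_i$ by $b_i+\eps\psi_i$. For $\eps\ne0$ a column operation kills $c_1$, so the morphism is unstable.
\end{proof}

\subsection{Three rational curves}
Assume now that $t\le t_0$ and
\begin{equation}\label{near}
kx<\lfloor y\rfloor+1,\qquad y>(l-1)/2 .
\end{equation}
Then $kx<n$. Moreover all the $D_i$ are positive at $t=1$, so $t_0<1$. Let $D$ be the first of $D_1,D_3,D_2$, in this order, which vanishes at $t_0$. Let $x_0\le x$ and $y_0\ge y$ be the weights of $t_0$.

\begin{prop}\label{curve}
There are a polynomial family $\phi(\eps)$ in $W$ and $g(\eps)\in G(\C[\eps^{\pm1}])$ with the following properties. The morphism $\phi(0)$ is stable for $t$. The family $g(\eps)\phi(\eps)$ is polynomial in $\eps^{-1}$. The element $g(\eps)$ multiplies semi-invariants of weight $s$ and level $d$ by $\eps^{-dD(s)}$; more precisely, this is the value of the corresponding character at $g(\eps)$.
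\end{prop}

\begin{proof}
Multiplying a quadratic column, a linear column or a row by $\eps$ contributes $\eps^{dx}$, $\eps^{dy}$ or $\eps^d$ respectively, with the weights of $s$. The last assertion can be read off from this in each case below.

\medskip\noindent\textbf{Case $D=D_1$.}
Let $\phi(0)$ be general subject to $c_i=z_i\psi$ for $i\le k$, where $\psi$ is a column of linear forms. Define $\phi(\eps)$ by replacing $b_1$ by $b=b_1+\eps\psi$. Let $g(\eps)$ replace $c_i$ by $\eps c_i-z_ib=-z_ib_1$ for $i\le k$, and $b$ by $b/\eps$.

To prove stability, let $\kappa$ be the dimension of the intersection of $M_1'$ with the span of the first $k$ basis vectors. If $\kappa=0$, then $\rho=hp+aq$ and we are done. Otherwise we apply \eqref{count} to a smaller summand, on which the rows still have rank at most $\nu$. It consists of:
\begin{itemize}
\item the space $M_2'$;
\item $p_0=p-\kappa$ columns, spanning the intersection of $M_1'$ with a coordinate subspace complementary to the above $\kappa$-dimensional space;
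\item one column in that $\kappa$-dimensional space.
\end{itemize}
The first two parts depend on $p_0(\bp+a\bq)+q\bq$ parameters. The last column is given by a tensor in $V\ot(\C\psi\oplus M_2/M_2')$, of some length $j\geq 1$. Then $\rho=hp_0+aq+h_j$ and $\nu\le p_0x+qy+kx$. So it suffices that the last column account for fewer than $u(h_j-kx)$ parameters.

If $j=1$, the kernel of the restriction map depends only on the support of the tensor. This gives $\bq\le u<u(a-kx)$ parameters. If $j\ge2$, there are fewer than $a(\bq+1)$ parameters. Here $h_j-kx>a$, and $u\ge\bq+1$ because $u\ge\bq y$ and $\bq\ge1$.

\medskip\noindent\textbf{Case $D=D_3$.}
Here $m_1,m_2\le n$. Write $m=m_2$ and $z_0=z_a$. Choose a matrix of linear forms with columns $\psi_0,\dots,\psi_m$ and $n_1$ independent rows, of which $\min(n_1,\binom{m+1}2)$ are Koszul rows of $\gamma=(z_0,\dots,z_m)$. Let $\phi(\eps)$ have the columns
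\[
c_i=z_i\psi_0\ \ (1\le i\le m_1),\qquad b_1=\psi_1+\eps\psi_0,\qquad b_i=\psi_i\ \ (2\le i\le m).
\]
Let $g(\eps)$ replace $c_i$ by $\eps c_i-z_ib_1$ for $i\ge2$, and $c_1$ by
\[
\eps^2c_1-(z_0+\eps z_1)b_1-\eps\sum_{i=2}^mz_ib_i=-z_0\psi_1-\eps\sum_{i=0}^mz_i\psi_i .
\]
Let it also divide by $\eps$ the column $b_1$ and the $\max(\delta,0)$ rows which are not Koszul rows.

We first show that $|\delta|\le m/2$; in particular the matrix above exists. If $\delta\le0$, then $y_0=(m_1+1)x_0$, and $D_2(t_0)\ge0$ gives
\[
n_1\ge\tbinom m2+y_0>\tbinom m2+(m-1)/2 .
\]
So $-\delta<(m+1)/2$. If $\delta>0$, then $D_1(t_0)>0$ gives $\delta<x_0<y_0$, and \eqref{id} gives $y_0<(m+1)/2$. In this case we also have $(m+1)y+1>n_1$ by \eqref{near}. Thus
\begin{equation}\label{pos}
\delta<x\quad\text{and}\quad m/2<y<(m+1)/2\qquad\text{if }\delta>0 .
\end{equation}

Let $\ke'$ be a proper nonzero summand, on which the rows of $\phi(0)$ have rank $\nu$. The Koszul rows vanishing on $M_2'$ are those of the image $\bar\gamma$ of $\gamma$ in $V\ot(\C^{m+1}/M_2')$, which has length $\bq+1$.

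Suppose $p=0$. Then
\[
\nu\ge\tbinom{m+1}2-\tbinom{\bq+1}2+\min(\delta,0)=\tfrac12q(m+1+\bq)+\min(\delta,0).
\]
If $\delta>0$, this exceeds $qy$ by \eqref{pos}. If $\delta\le0$, then $y<n_1/m$ gives $\nu-qy>\bq(q/2+\delta/m)\ge0$.

Suppose $p\ge1$. A quadratic column of $\ke'$ defines a tensor in $V\ot(\C^{m+1}/M_2')$ whose coefficient on $\psi_0$ is a nonzero combination of $z_1,\dots,z_{m_1}$. So it is not a multiple of $\bar\gamma$, and Lemma \ref{two} gives $n_1-\nu\le\binom{\bq}2+\max(\delta,0)$. This is less than $\bp x+\bq y$. Indeed, this follows from \eqref{near} and \eqref{pos} if $\delta\le0$ or $\bp\ge1$. Otherwise $\bq\ge 1$ and
\[
\bq y-\tbinom{\bq}2>\tfrac12\bq(m+1-\bq)\ge m/2\ge\delta .
\]
In all cases $\nu>|\ke'|$. As the rows are independent, $\phi(0)$ is stable.

\medskip\noindent\textbf{Case $D=D_2$.}
Here $l\ge2$, since $D_1(t_0)>0$. Let $\Sigma$ consist of the Koszul rows of $\gamma=(z_1,\dots,z_l)$, placed in the columns $b_1,\dots,b_l$, with zeros elsewhere. Its dimension is $\binom l2<ly<n_1$. Let $R$ be defined by $c_1\in I$, and let $\phi(0)$ be a general morphism of $(\Sigma,R)$.

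Write $c_1=\sum_{i\le l}z_i\psi_i$, with $\psi_i$ zero in the rows of $\Sigma$. Define $\phi(\eps)$ by replacing $b_i$ by $b_i'=b_i+\eps\psi_i$ for $i\le l$. Let $g(\eps)$ replace $c_1$ by $\eps c_1-\sum z_ib_i'$, divide the $b_i'$ by $\eps$, and multiply the rows of $\Sigma$ by $\eps$.

To prove stability, let $\C^j$ be the cokernel of the projection $M_2'\to\C^l$. Then $j\le\bq$, $q\ge l-j$ and $\sigma\le\binom j2$. By \eqref{near}, a proper nonzero submorphism with $\theta\geq0$ has $u\ge1$.

The space $M_2'$ depends on $q(\bq-j)+j(l-j)$ parameters. This number is $0$ if $q=0$, and we claim that it is less than $qu(a-y)$ if $q>0$. For $j=l$ this follows from $u\ge(\bq-j)y$. For $j<l$ the number is at most $q\bq$, and $u\ge\bq\bigl(y-\frac{l-2}2\bigr)$. The claim follows, since $\bigl(y-\frac{l-2}2\bigr)(a-y)>1$ for $\frac{l-1}2<y<n$, by concavity.

Let $r$ be the number of parameters for the image of one vector under the map \eqref{lift}. The column $c_1$, if $\ke'$ contains it, accounts for $r$ parameters and contributes at least $h_l>a+x$ to $\rho$. Every other quadratic column accounts for $\bp+r$ parameters and contributes $h$. So it suffices to prove that
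\[
r\le au\qquad\text{and}\qquad \bp+r<u(h-x).
\]
For $\bp=0$ the second inequality follows from the first, so in proving it we assume $\bp\ge1$. If $\sigma=0$, both hold by \eqref{basic}, with $r=a\bq$. Otherwise we use $x(h-x)\ge2$ and $h-x>h-n\ge a$, and distinguish two cases.

Suppose that $M_1'\to V\ot\C^j$ has its image in the line spanned by the image of $\gamma$. Then $r=a(\bq-j)+1$ and $u>\bp x+(\bq-j)y$. So $u\ge\bq-j+1$, and $u(h-x)>2\bp+a(\bq-j)\ge\bp+r$.

If not, then $\sigma\le\binom{j-1}2$ by Lemma \ref{two}, and $\bq\ge j\ge3$. We take $r=a\bq$. By \eqref{near} we have $u>\bp x+\bq-1$. So $u\ge\bq$, and
\[
u(h-x)>2\bp+(\bq-1)(h-n)\ge\bp+a\bq ,
\]
because $1+2(h-n)-3a=(a-1)(a-3)\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
The next two lemmas do not use regularity.

\begin{lemm}\label{ample}
Suppose that $t$ has a projective quotient and that $U=W^{ss}(t)$ is not empty. Then there are $s\in[0,1]$ and semi-invariants $f_0,\dots,f_r$ of weight $s$ and of the same level, such that $U=\bigcup\{f_i\ne0\}$ and $(f_0:\dots:f_r)$ embeds the quotient in $\P_r$.
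\end{lemm}

\begin{proof}
A very ample line bundle on the quotient pulls back to a trivial bundle on $U$. By Rosenlicht's theorem, a unit on $G\times U$ is a product of units on the factors. So the linearization is given by a character, and a basis of sections gives semi-invariant functions $s_i$ on $U$.

Let $\Delta$ be an equation of the divisorial part of $W\setminus U$. It is semi-invariant, as $G$ is connected. For $j$ large, the $f_i=\Delta^js_i$ are polynomials divisible by $\Delta$. The set $U\cap\{f_i\ne0\}$ is affine, and its complement in $\{f_i\ne0\}$ has codimension at least $2$. So this complement is empty. The $f_i$ are not constant, since $0\notin U$. Their degrees in the quadratic and in the linear columns are nonnegative, so their weight lies in $[0,1]$.
\end{proof}

\begin{lemm}\label{schur}
Suppose that $D_1,D_2\ge0$. Let $\phi\in W$ be stable and $\phi'\in W$ semi-stable. If $(\alpha,\beta)\in\End(\ke)\times\End(N)$ is nonzero and $\phi\alpha=\beta\phi'$, then $\alpha$ and $\beta$ are invertible.
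\end{lemm}

\begin{proof}
Consider triples $(P',M_2',N')$ with $V\ot M_2'\subset P'\subset P$, such that $\phi$ maps $P'$ into $S^2V\ot N'$ and $M_2'$ into $V\ot N'$. Put
\[
p=\dim P'-a\dim M_2',\qquad \theta=px+y\dim M_2'-\dim N' .
\]
The kernel of $(\alpha,\beta)$ is a submorphism of $\phi'$. So its image is a nonzero triple with $\theta\ge0$ and $p\le m_1$.

Let $K=(P'\cap(V\ot M_2))/(V\ot M_2')$. If $K\ne0$, choose $J\subset M_2/M_2'$ of minimal dimension $j$ such that $\kappa=\dim K\cap(V\ot J)>0$. Then $j\le l$. Moreover $\kappa\le k$, because $\kappa\le p$ and contraction with a nonzero linear form on $J$ embeds $K\cap(V\ot J)$ in $V$. Enlarge the triple minimally so as to include $J$. Then $p$ drops by $\kappa$. The dimension of $N'$ grows by at most $\binom j2$, and by at most $\binom{j-1}2$ if $\kappa\ge2$ (Lemma \ref{two}). By $y\ge kx$ and the weak form of \eqref{conc}, $\theta$ does not decrease.

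Repeating this, we reach a triple with $K=0$, that is, a nonzero submorphism of $\phi$ with $\theta\ge0$. It must be $\phi$ itself, so that $p=m_1$. Hence no step was made, and $(\alpha,\beta)$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The condition is sufficient by Theorem \ref{A}. Conversely, suppose that $t\le t_0$ has a projective quotient. By Proposition \ref{notopen}, \eqref{near} holds. Take the family of Proposition \ref{curve}, and $U,s,f_i$ as in Lemma \ref{ample}. Let $\phi(\infty)$ be the value of $g(\eps)\phi(\eps)$ at $\eps=\infty$. Each $f_i(\phi(\eps))$ is a polynomial of degree at most $dD(s)$, and one of them is nonzero. Hence $D(s)\ge0$, that is, $s\ge t_0\ge t$.

Suppose first that $s=t$, so that $t=t_0$. The $f_i$ are then constant on the family, including $\phi(\infty)$. So the family lies in one fibre of the quotient. The existence of a nonzero pair $(\alpha,\beta)$ as in Lemma \ref{schur} is a closed condition on $(\phi,\phi')$. That lemma therefore shows that the orbit of $\phi(0)$ is closed in $U$. This orbit then lies in the closure of every orbit of the fibre. By the same lemma, the fibre is a single orbit, isomorphic to $G/\C^*$.

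So the family lifts to $G$ over each of the two affine lines covering $\P_1$. Characters of $G$ are constant on these lifts. Thus every character which is trivial on $\C^*$ is constant on $g(\eps)$. This means that $D$ vanishes identically, which is absurd.

Hence $s>t$. If $\phi\in U$ has a submorphism $\phi'$ with $\theta_s(\phi')=0$, then $\phi'\oplus\phi/\phi'\in U$ by \eqref{gr}. So $\theta_t(\phi')=0$, and $\theta(\phi')$ vanishes for all polarizations. The submorphism $(\ko(-1)\ot M_2,N)$ now shows that $s<1$. It also follows that $U\subset W^{ss}(s')$ for some $s'$ slightly larger than $s$ which is not a wall.

The quotient of $U$ is projective and dominates that of $W^{ss}(s')$, so it maps onto it. Given $\phi\in W^{ss}(s')$, choose $\phi^1\in U$ with the same image. Let $\gr\phi^1$ be given by (F) for $s'$. As $s'$ is not a wall, \eqref{gr} applies to the $f_i$, and $\gr\phi^1\in U$. This point lies in the closure of $G\phi$, and $U$ is open and invariant. So $\phi\in U$. Thus $t$ is equivalent to $s'>t_0$.
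\end{proof}

\subsection{Proof of Theorem \ref{C}}\label{large}
For $n\ge\max(m_1,m_2)$, the walls and $t_0$ do not depend on $n$. Both sides of the equivalence are constant between consecutive walls. So we may fix $t$ and then let $n$ be large. The condition is sufficient by Theorem \ref{A}.

\smallskip\noindent\emph{The conclusion of Theorem \ref{B} holds for $t$.}
If $y>1$, then $t$ is regular for $n$ large. Let $y\le1$. We go through the places where $y>1$ was used. The inequalities \eqref{basic} now hold for every $u\ge1$.

In the case $D=D_1$, the last column accounts for $a(j-1)+O(1)$ parameters, whereas $h_j-kx=aj+O(1)$. The case $D=D_3$ used only \eqref{near}. The case $D=D_2$ does not occur. Indeed, \eqref{near} would give $m_2=2$. Then $2y_0=1+x_0$ and $y_0>m_1x_0$ give $y_0<1$ and $n_1<3y_0$. So $n_1=2$, $(m_1+1)x_0=1$ and $D_3(t_0)=y_0-1<0$, which is absurd.

There remains part (ii) of the proof of Proposition \ref{notopen}, where $l=m_2$ and we may assume $m_1x<\lfloor y\rfloor+1$. Since $h_l=am_2+O(1)$, that proof is valid for $u\ge2$. Let $u=1$, so that $\nu=n_1-1$. Comparing orders of growth in $a$ gives \eqref{count}, unless $(p,q)=(1,0)$ or $p=0$.

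If $(p,q)=(1,0)$, then $\theta=x-n_1+1\le0$, because $x<1$ if $y<1$, and $x\le n_1-m_2$ if $y=1$. If $p=0$, then \eqref{count} reads $n_1-1<\binom q2$, while $\theta>0$ gives $n_1-1<qy\le q$. The only case left is $n_1=q=2$, $m_2=3$. It is excluded because no nonzero Koszul row of $(z_1,z_2,z_3)$ vanishes on a plane of $M_2$.

\smallskip\noindent\emph{Every wall changes $W^{ss}$.}
Suppose that $t$ has a projective quotient. It is then equivalent to some $s>t_0$, and in particular $t_0<1$. Let $t'\in[t,t_0]$ be a wall, given by $(p,q,\nu)$. Passing to the complementary triple if necessary, we may assume that $px+qy-\nu$ increases with the polarization.

Take a block triangular matrix $\phi$ with a submorphism $\phi'$ of this size. Let its remaining entries be variables in the linear columns and squares of variables in the quadratic ones, all these variables being distinct. A nonzero combination of rows can vanish on a nonzero summand only if it involves none of the $\nu$ rows of $\phi'$, and the summand then has type at most $(p,q)$. So $\phi$ is semi-stable exactly when $\theta(\phi')\le0$. It lies in $W^{ss}(t)$ and not in $W^{ss}(s)$, a contradiction. \qed

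\section{Applications}

\subsection{Comparison of the ranges}\label{comp}
The inequalities \eqref{old1} give $D_1,D_3>0$ at once, and also $ly-x>(l-1/a)y>\binom l2$. The inequalities \eqref{old2} give $ay>x+(ak-1)x$, so $D_1>0$. By concavity they then give $jy>x+\binom j2$ for all $1\le j\le a$. So $D_2>0$, and $D_3>0$ by \eqref{id}. Thus Theorem \ref{A} contains \cite[Theorem 6.4]{D1}.

The regularity hypothesis cannot simply be omitted from Theorem \ref{B}. Take $m_1=m_2=1$, $n_1=h+a$ and $(x,y)=(h,a)$, so that $t<1/2\le t_0$. A morphism is semi-stable exactly when its rows form a basis of $\HH$. So $W^{ss}(t)$ is a single affine orbit, and its quotient is a point. But $W^{ss}(s)$ is empty for all $s>t$.

\subsection{Example 1}
Consider the morphisms $\ko(-2)\oplus\ko(-1)\to\ko^{n+2}$ on $\P_n$, $n\ge3$ (cf.\ \cite[\S6.3]{D1}). Put $r=\lfloor n/2\rfloor+1$. Then
\[
t\text{ has a projective quotient}\iff t>\frac r{n+2}.
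\]
Indeed, $t_0=1/2$ and the walls are the integer values of $y$, so the quotient exists for $y>r$.

For $y<r$, part (i) of the proof of Proposition \ref{notopen} applies. Here it needs only $a-y>1$ and $h-x>a$, and both hold. So $W^{ss}$ is not open.

For $y=r$ the polarization is regular. The direct sum of a column of $n+2-r$ independent quadrics and a column of $r$ independent linear forms is semi-stable for $t$, and for no larger polarization. So there is no projective quotient, by Theorem \ref{B}.

The bound in \cite{D1} is $t>(n+3)/(2n+4)$. For $n$ even it therefore already produces all the projective quotients. For $n$ odd there are exactly two further classes of polarizations with a projective quotient, namely $r<y<r+1$ and $y=r+1$.

\subsection{Example 2}
Consider the morphisms $\ko(-2)\oplus\ko(-1)^m\to\ko^{nm+1}$ on $\P_n$ (cf.\ \cite[\S6.4]{D1}). At the zero of $D_1$ we have $x=y=(nm+1)/(m+1)\ge a/2$. So $D_2$ and $D_3$ are nonnegative there, and $t_0=m/(m+1)$. A projective quotient thus exists for
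\[
1-t<\frac1{m+1},\qquad\text{whereas \cite{D1} requires}\qquad 1-t<\frac{n+1}{2(nm+1)} .
\]
The first interval is strictly larger for all $n,m\ge2$, and about twice as long when $n$ and $m$ are large. By Theorem \ref{B}, no regular polarization outside it gives a new projective quotient.

\begin{thebibliography}{99}
\bibitem{At} M.~D.~Atkinson, \emph{Primitive spaces of matrices of bounded rank II}, J. Austral. Math. Soc. Ser. A 34 (1983), 306--315.
\bibitem{BDHK} G.~B\'erczi, B.~Doran, T.~Hawes, F.~Kirwan, \emph{Projective completions of graded unipotent quotients}, arXiv:1607.04181.
\bibitem{D1} J.-M.~Dr\'ezet, \emph{Espaces abstraits de morphismes et mutations (version 2)}, arXiv:math/9903074.
\bibitem{D2} J.-M.~Dr\'ezet, \emph{Quotients par des groupes non r\'eductifs et vari\'et\'es de modules de complexes}, arXiv:alg-geom/9701005.
\bibitem{DT} J.-M.~Dr\'ezet, G.~Trautmann, \emph{Moduli spaces of decomposable morphisms of sheaves and quotients by non-reductive groups}, Ann. Inst. Fourier 53 (2003), 107--192.
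\bibitem{Gi} D.~Gieseker, \emph{On the moduli of vector bundles on an algebraic surface}, Ann. of Math. 106 (1977), 45--60.
\bibitem{HHJ} E.~Hamilton, V.~Hoskins, J.~Jackson, \emph{Relative geometric invariant theory: reductive and non-reductive}, arXiv:2609.05942.
\bibitem{Ke} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.
\bibitem{Ki} A.~King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.
\bibitem{La} S.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.
\bibitem{Ma} M.~Maican, \emph{On some quotients modulo nonreductive groups}, arXiv:math/0612009.
\bibitem{MFK} D.~Mumford, J.~Fogarty, F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.
\end{thebibliography}
\end{document}
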